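\documentclass[reqno,oneside]{amsart}
\usepackage[textwidth=16.1cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[final]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\Wel}{W^{\rm el}}
\newcommand{\Wc}{W^{\rm cpl}}
\newcommand{\Win}{W^{\rm in}}
\newcommand{\Pin}{P^{\rm in}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CW}{\mathbb{C}_W}
\newcommand{\CD}{\mathbb{C}_D}
\newcommand{\cK}{\mathcal{K}}
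\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Yid}{\mathcal{Y}_{\id}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\tdot}{\mathbin{\vdots}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title[Linearization with the exact dissipation rate]{Linearization of thermoviscoelasticity\\ with the exact dissipation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the small-strain limit of frame-indifferent Kelvin--Voigt thermoviscoelasticity for nonsimple materials. When strains are of order $\eps$ and temperature variations are of order $\eps^\alpha$ with $\alpha<2$, the known derivations of the linear system truncate the viscous heat source. We derive the linear system from the unmodified equations, at any reference temperature, with or without inertia, and without a single-well condition on the energy. Strain rates, temperatures, and temperature gradients converge strongly, also along a time-discrete scheme. For regular limits we give error estimates, which are of optimal order when $\alpha=1$ and the strain-gradient energy grows at least quartically. The results apply to every weak solution that satisfies a family of truncated energy inequalities. We show that such solutions exist, and that the convergence theorem is false without this requirement.
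\end{abstract}

\maketitle

\section{Introduction}

Linear models of solids are used because they are expected to describe the leading-order response of a finite-strain model to small data. In elastostatics, this was proved by {\sc Dal Maso, Negri \& Percivale} \cite{DNP}. For viscoelastic bodies of Kelvin--Voigt type it was proved in \cite{FK} in the quasistatic case, and in \cite{BKK} with inertia. This article concerns the same question in the presence of heat transfer.

The deformation $y$ and the absolute temperature $\theta$ of a second-grade nonsimple material with mass density $\rho\ge0$ satisfy
\begin{equation}\label{system}
\begin{aligned}
\rho\ddot y-\diver\big(\partial_FW(\nabla y,\theta)+\partial_{\dot F}R(\nabla y,\nabla\dot y,\theta)-\diver\partial_GH(\nabla^2y)\big)&=\ell,\\
c_V(\nabla y,\theta)\,\dot\theta-\diver(\cK(\nabla y,\theta)\nabla\theta)&=\xi+\theta\,\partial_{F\theta}W(\nabla y,\theta):\nabla\dot y
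\end{aligned}
\end{equation}
in $[0,T]\times\Omega$, where $\Omega\subset\R^d$. Here $W$ is the free energy, $H$ is convex with $p$-growth for some $p>d$, $R$ is a frame-indifferent viscous potential, and $\xi=\partial_{\dot F}R:\nabla\dot y$ is the dissipation rate. For $\rho=0$, weak solutions were first constructed by {\sc Mielke \& Roub\'{\i}\v{c}ek} \cite{MR}, and the approximation was refined in \cite{BFK,BFHKM}. For $\rho>0$, {\sc Almi, Badal, Friedrich \& Schwarzacher} \cite{ABFS} obtained solutions with a weaker form of the heat equation, on smooth domains with Dirichlet conditions on the whole boundary and for a particular $H$.

Suppose that the mechanical data are of order $\eps$ and that the thermal data differ from a constant $\theta_c\ge0$ by terms of order $\eps^\alpha$. For $\alpha=1$, one expects $\eps^{-1}(y-\id)$ and $\eps^{-1}(\theta-\theta_c)$ to approach the solution of the classical system
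\begin{equation}\label{classical}
\rho\ddot u-\diver\big(\CW e(u)+\CD e(\dot u)+\B\mu\big)=f,\qquad
\bar c_V\dot\mu-\diver(\K_0\nabla\mu)=\theta_c\B:e(\dot u).
\end{equation}
{\sc Badal, Friedrich \& Kru\v{z}\'{\i}k} \cite[Theorem 2.7]{BFK} proved the first result of this type, for $\rho=0$, $\theta_c=0$, and $\alpha\in[1,2]$. Together with {\sc Machill} \cite{BFKM}, they extended it to $\theta_c>0$ when $p\ge2d$. For $\alpha<2$, however, this approach changes the nonlinear model: large values of $\xi$ in the heat equation are replaced by $\xi^{\alpha/2}$, up to a constant factor, in order to bound the temperature in $L^{2/\alpha}$. Part of the dissipated energy is then lost instead of being converted into heat. In particular, \eqref{classical} has been derived from a modification of \eqref{system}, and not from \eqref{system} itself.

Our main result (Theorem \ref{thm:lin}) removes this modification. It holds for all $\theta_c\ge0$, $\rho\ge0$, and $p>d$, for time-continuous as well as time-discrete solutions. The single-well condition $W(F,\theta_c)\ge c\operatorname{dist}^2(F,SO(d))$ is replaced by the requirement that the reference state be stress free. Temperature gradients converge strongly, whereas the convergence in \cite{BFK} is weak. Corollary \ref{cor:alpha} covers all exponents $\alpha>0$, and Theorem \ref{thm:rate} gives rates of convergence when the limit is regular.

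One would like to have this for \emph{all} weak solutions in the sense of \cite{BFK,MR}. Theorem \ref{thm:counter} shows that such a statement is false. We therefore work with \emph{admissible} solutions, which satisfy the inequalities obtained formally by testing the heat equation with truncations. They exist for data of any size (Theorem \ref{thm:exist}). For $\rho=0$ they include the solutions constructed in \cite[Theorem 2.3]{BFK}. For $\rho>0$ our solutions satisfy only an energy inequality, and the heat source may contain a nonnegative defect measure in addition to $\xi$. We do not know whether this measure vanishes for fixed $\eps$, but we prove that its mass is $o(\eps^2)$.

Let us describe the structure of the paper and the ideas of the proof. Section \ref{sec:model} contains the assumptions and the statements. In Section \ref{sec:scheme} we add an inertial term to the staggered scheme of \cite{BFK} and derive two inequalities which compare a solution with arbitrary smooth functions. The thermal one adapts the entropy formulation of equations with $L^1$-data \cite{B6,Pr}, by means of the convexity argument of {\sc Alt \& Luckhaus} \cite{AL}. We test with functions of the temperature rather than of the internal energy, so that $\nabla^2y$ does not enter. Section \ref{sec:exist} treats the limit of vanishing time steps.

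The linearization is carried out in Section \ref{sec:lin}. In place of compactness, we use a relative energy estimate in the spirit of \cite{Da}. The point is that the stress is Lipschitz continuous in the temperature for the distance $\min\{|\theta-\theta'|,1\}$. Hence an $L^2$-bound is needed only for the temperature error truncated at height one. Testing with this bounded function produces a term which the mechanical dissipation absorbs. A second test, with truncation at heights of order $\eps^\alpha$, then controls the full temperature through the estimates of {\sc Boccardo \& Gallou\"et} \cite{BG}. Section \ref{sec:counter} contains the counterexample.

\section{The model and main results}\label{sec:model}

\subsection{Setting and assumptions}\label{sec:setting}

Let $d\ge2$, $p>d$, $I=[0,T]$, and $\rho,\kappa\ge0$. Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with boundary $\Gamma$, and let $\Gamma_D\subset\Gamma$ be a Borel set of positive surface measure. We put
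\[
V_p\coloneqq\{z\in W^{2,p}(\Omega;\R^d): z=0\text{ on }\Gamma_D\},\qquad
\Yid\coloneqq\{y\in\id+V_p:\det\nabla y>0\text{ in }\Omega\},
\]
and denote by $V$ the closure of $V_p$ in $H^1(\Omega;\R^d)$. For regular $\Gamma_D$, this is the space of all $H^1$-functions vanishing on $\Gamma_D$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $\|\cdot\|_r$ for the norm of $L^r(I\times\Omega)$. Volume, surface, and time differentials are omitted. Further, $a\wedge b\coloneqq\min\{a,b\}$ and $e(u)\coloneqq\frac12(\nabla u+\nabla u^T)$. For $k>0$ let
\[
T_k(a)\coloneqq\max\{-k,a\wedge k\},\qquad \Theta_k(a)\coloneqq\int_0^aT_k(\lambda)\di\lambda,\qquad\text{so that}\quad\tfrac12T_k(a)^2\le\Theta_k(a)\le\tfrac12a^2\wedge k|a|.
\]
We fix arbitrary exponents $r\in(1,\frac{d+2}{d+1})$ and $s\in(1,\frac{d+2}{d})$, and measure temperatures in the norm
\[
\|m\|_X\coloneqq\|m\|_{L^\infty(I;L^1(\Omega))}+\|m\|_s+\|\nabla m\|_r .
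\]
Below, $0<c_0<C_0$ are constants, and \emph{frame indifferent} means invariant under left multiplication of $F$ (or $G$) by elements of $SO(d)$.

\smallskip\noindent\textbf{Mechanical energy:} We set $\cH(y)\coloneqq\int_\Omega H(\nabla^2y)$ and $\cM(y)\coloneqq\int_\Omega\Wel(\nabla y)+\cH(y)$, where
\begin{enumerate}[leftmargin=3.5em]
\item[(W)] $\Wel\in C^2(GL^+(d);[0,\infty))$ is frame indifferent, and $\Wel(F)\ge c_0(|F|^2+(\det F)^{-q})-C_0$ for some $q\ge\frac{pd}{p-d}$;
\item[(H)] $H$ is convex, $C^1$, and frame indifferent, with $c_0|G|^p\le H(G)\le C_0|G|^p$ and $|\partial_GH(G)|\le C_0|G|^{p-1}$.
\end{enumerate}

\noindent\textbf{Coupling energy and internal energy:} The free energy is $W=\Wel+\Wc$, where
\begin{enumerate}[leftmargin=3.5em]
\item[(C.1)] $\Wc\in C(GL^+(d)\times[0,\infty))$ is frame indifferent, is $C^2$ for $\theta>0$, and vanishes for $\theta=0$;
\item[(C.2)] $|\Wc(F,\theta)-\Wc(F',\theta)|\le C_0(1+|F|+|F'|)|F-F'|$;
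\item[(C.3)] $|\partial_F^2\Wc|\le C_0$, $\ |\partial_{F\theta}\Wc|\le\frac{C_0(1+|F|)}{\max\{\theta,1\}}$, and $c_V\coloneqq-\theta\partial_\theta^2\Wc\in[c_0,C_0]$ for $\theta>0$.
\end{enumerate}
In order to allow comparison functions of either sign, we extend $\Wc$ as an odd function of $\theta$. The functions
\[
\Win\coloneqq\Wc-\theta\partial_\theta\Wc,\qquad P\coloneqq\partial_F\Wc,\qquad\Pin\coloneqq\partial_F\Win=P-\theta\partial_{F\theta}\Wc
\]
are then continuous on $GL^+(d)\times\R$ and vanish at $\theta=0$, and $\partial_\theta\Win=c_V$ for $\theta\neq0$. For $F,F'$ in a compact subset of $GL^+(d)$ and $\theta,\theta'\in\R$, conditions (C.1)--(C.3) give
\begin{equation}\label{lip}
|P(F,\theta)|+|\Pin(F,\theta)|\le C(|\theta|\wedge1),\qquad
|\partial_FW(F,\theta)-\partial_FW(F',\theta')|\le C\big(|F-F'|+|\theta-\theta'|\wedge1\big).
\end{equation}

\noindent\textbf{Viscosity and heat conductivity:} We assume that
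\begin{enumerate}[leftmargin=3.5em]
\item[(D)] $R(F,\dot F,\theta)=\frac12\dot C:D(F^TF,\theta)\dot C$ with $\dot C=\dot F^TF+F^T\dot F$, where $D$ is continuous, $D_{ijkl}=D_{jikl}=D_{klij}$, and $c_0\le D\le C_0$ on symmetric matrices;
\item[(K)] $\cK(x,F,\theta)=\det F\,F^{-1}\K(x,\theta)F^{-T}$, where $\K\in C(\Omega\times[0,\infty);\R^{d\times d}_{\rm sym})$ and $c_0\le\K\le C_0$.
\end{enumerate}
We write $\partial_{\dot F}R=\A(F,\theta)\dot F$. The tensor $\A$ is symmetric and positive semidefinite, and $\xi=\A\dot F:\dot F$. These are the assumptions of \cite[Section 2.1]{BFK}, with the normalization $H(0)=0$ and with $\Wel\in C^2$ as in \cite{ABFS}.

\smallskip\noindent\textbf{Weak and admissible solutions:} The data are the initial values $y_0\in\Yid$, $v_0\in L^2(\Omega;\R^d)$, and $0\le\theta_0\in L^2(\Omega)$, a load $\ell\in W^{1,1}(I;V^*)$ which comprises body forces and tractions, and an external temperature $0\le\theta_\flat\in L^2(I\times\Gamma)$. We assume that, for some $E_0<\infty$,
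\begin{equation}\label{E0}
\cM(y_0)+\|v_0\|+\|\theta_0\|_{L^1(\Omega)}+\|\ell\|_{W^{1,1}(I;V^*)}+\|\theta_\flat\|_{L^1(I\times\Gamma)}\le E_0 .
\end{equation}
We impose $y=\id$ on $\Gamma_D$ and $\cK\nabla\theta\cdot\nu=\kappa(\theta_\flat-\theta)$ on $\Gamma$, with outer normal $\nu$. The remaining boundary conditions are the natural ones. For $k>0$ and $\theta,\vphi\in\R$ we define
\begin{equation}\label{Phi}
\Phi_k(F,\theta,\vphi)\coloneqq\max_{|b|\le k}\int_0^b\big(\Win(F,\theta)-\Win(F,\vphi+\lambda)\big)\di\lambda=\int_\vphi^\theta c_V(F,\lambda)\,T_k(\lambda-\vphi)\di\lambda .
\end{equation}
Since $\Win$ increases in $\theta$, the maximum is attained at $b=T_k(\theta-\vphi)$, and the second identity follows by integration by parts. In particular, $c_0\Theta_k(\theta-\vphi)\le\Phi_k\le C_0\Theta_k(\theta-\vphi)$.

\begin{definition}[Weak and admissible solutions]\label{def:sol}
Let $y-\id\in H^1(I;V)$ with $y(0)=y_0$, $y(t)\in\Yid$ for a.e.\ $t$, and $\rho\|\dot y\|^2+\cM(y)\in L^\infty(I)$. Let $0\le\theta\in L^1(I;W^{1,1}(\Omega))$. With all coefficients evaluated at $(\nabla y,\theta)$, set
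\[
S\coloneqq\partial_FW+\A\nabla\dot y,\qquad h\coloneqq\xi+P:\nabla\dot y .
\]
The pair $(y,\theta)$ is a \emph{weak solution} if there is a finite measure $\sigma\ge0$ on $[0,T)\times\ol\Omega$ with the following properties, where $\sigma_t\coloneqq\sigma([0,t]\times\ol\Omega)$. For all $z\in C^1(I;V_p)$ and $\vphi\in C^2(I\times\ol\Omega)$ vanishing at $t=T$,
\begin{align}
\int_I\!\int_\Omega\big(S:\nabla z+\partial_GH(\nabla^2y)\tdot\nabla^2z-\rho\dot y\cdot\dot z\big)&=\int_I\langle\ell,z\rangle+\rho\int_\Omega v_0\cdot z(0),\label{w:mech}\\
\int_I\!\int_\Omega\big(\cK\nabla\theta\cdot\nabla\vphi-\Win\dot\vphi-h\vphi\big)+\kappa\int_I\!\int_\Gamma(\theta-\theta_\flat)\vphi&=\int\vphi\di\sigma+\int_\Omega\Win(\nabla y_0,\theta_0)\vphi(0),\label{w:heat}
\end{align}
and for a.e.\ $t\in I$,
\begin{equation}\label{w:energy}
\frac\rho2\|\dot y(t)\|^2+\cH(y(t))+\sigma_t+\int_0^t\!\!\int_\Omega S:\nabla\dot y\le\frac\rho2\|v_0\|^2+\cH(y_0)+\int_0^t\langle\ell,\dot y\rangle .
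\end{equation}
A weak solution is \emph{admissible} if, for all $k>0$ and $\vphi\in C^2(I\times\ol\Omega)$, the function $b\coloneqq T_k(\theta-\vphi)$ lies in $L^2(I;H^1(\Omega))$ and, for a.e.\ $t$,
\begin{multline}\label{w:adm}
\int_\Omega\Phi_k(\nabla y,\theta,\vphi)(t)+\int_0^t\!\!\int_\Omega\int_0^b\big(\Pin(\nabla y,\vphi+\lambda):\nabla\dot y+c_V(\nabla y,\vphi+\lambda)\dot\vphi\big)\di\lambda\\
+\int_0^t\!\!\int_\Omega\big(\cK\nabla\theta\cdot\nabla b-hb\big)+\kappa\int_0^t\!\!\int_\Gamma(\theta-\theta_\flat)b\le\int_\Omega\Phi_k(\nabla y_0,\theta_0,\vphi(0))+k\sigma_t .
\end{multline}
\end{definition}

Classical solutions are admissible with $\sigma=0$, as one sees by multiplying the two equations by $\dot y$ and $b$. Defect measures of this kind are common in fluid mechanics, see \cite{FN}.

\subsection{Approximation and existence of admissible solutions}

Let $\tau>0$ with $T/\tau\in\mathbb N$, and let $\ell^j$ and $\theta_\flat^j$ be the means of $\ell$ and $\theta_\flat$ over $((j-1)\tau,j\tau)$. We start from $(y^0,v^0,\theta^0)=(y_0,v_0,\theta_0)$ and abbreviate
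\[
F^j\coloneqq\nabla y^j,\qquad w^j\coloneqq\Win(F^j,\theta^j),\qquad v^j\coloneqq(y^j-y^{j-1})/\tau\quad(j\ge1).
\]
In the \emph{mechanical step}, $y^j$ is a minimizer in $\Yid$ of
\begin{equation}\label{step:mech}
\cM(y)+\int_\Omega\Big(\Wc(\nabla y,\theta^{j-1})+\frac1\tau R(F^{j-1},\nabla y-F^{j-1},\theta^{j-1})\Big)+\frac\rho2\Big\|\frac{y-y^{j-1}}\tau-v^{j-1}\Big\|^2-\langle\ell^j,y-\id\rangle .
\end{equation}
In the \emph{thermal step}, $0\le\theta^j\in H^1(\Omega)$ solves
\begin{equation}\label{step:heat}
\int_\Omega\Big(\frac{w^j-w^{j-1}}\tau\,b+\cK(F^{j-1},\theta^{j-1})\nabla\theta^j\cdot\nabla b-h^jb\Big)+\kappa\int_\Gamma(\theta^j-\theta_\flat^j)b=0\qquad\text{for all }b\in H^1(\Omega),
\end{equation}
where $h^j\coloneqq(\A(F^{j-1},\theta^{j-1})\nabla v^j+P(F^{j-1},\theta^{j-1})):\nabla v^j$. For $\rho=0$ this is the unregularized scheme of \cite[Section 2.2]{BFK}.

For $t\in((j-1)\tau,j\tau]$ we put $\bar t\coloneqq j\tau$. Given a sequence $(g^j)_j$, we set $\ol g(t)\coloneqq g^j$ and $\ul g(t)\coloneqq g^{j-1}$, and we let $\hat g$ be the piecewise affine interpolant. For a continuous function $g$ of time we use the same notation with $g^j=g(j\tau)$. A \emph{$\tau$-solution} is an output of the scheme if $\tau>0$, in which case we set $\sigma\coloneqq0$. If $\tau=0$, it is an admissible solution, and we set $\bar t=t$ and $\ol g=\ul g=\hat g=g$.

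\begin{theorem}[Existence of admissible solutions]\label{thm:exist}
There is $\tau_0>0$, depending on the data only through $E_0$, such that the following holds.\\
{\rm (i)} (The scheme) For $0<\tau<\tau_0$, all steps \eqref{step:mech}--\eqref{step:heat} can be carried out.\\
{\rm (ii)} (Convergence) Any sequence of $\tau$-solutions with $0<\tau\to0$ has a subsequence such that $\hat y\to y$ in $L^\infty(I;W^{1,\infty}(\Omega;\R^d))$ and $\ol\theta\to\theta$ in $L^s(I\times\Omega)$, where $(y,\theta)$ is an admissible solution.\\
{\rm (iii)} (Quasistatic case) If $\rho=0$, every weak solution has $\sigma=0$ and satisfies \eqref{w:energy} with equality. In particular, it is a weak solution in the sense of \cite[Definition 2.2]{BFK}.
\end{theorem}

\subsection{The small-strain limit}

Fix $\theta_c\ge0$. We assume that
\begin{enumerate}[leftmargin=3.5em]
\item[(L.1)] $\partial_FW(\Id,\theta_c)=0$;
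\item[(L.2)] if $\theta_c=0$, then $c_V$ and $\partial_{F\theta}\Wc$ have limits at $(\Id,0)$.
\end{enumerate}
The coefficients of the limit problem are $\K_0\coloneqq\K(\cdot,\theta_c)$ and
\[
\CW\coloneqq\partial_F^2W(\Id,\theta_c),\quad\CD\coloneqq\A(\Id,\theta_c)=4D(\Id,\theta_c),\quad\B\coloneqq\partial_{F\theta}\Wc(\Id,\theta_c),\quad\bar c_V\coloneqq c_V(\Id,\theta_c).
\]
If $\theta_c\B\neq0$, strain rates of order $\eps$ produce adiabatic heat of order $\eps$. To obtain smaller temperature variations we therefore need the condition
\begin{enumerate}[leftmargin=3.5em]
\item[(L.3)] either $\theta_c=0$, or $\B=0$ and $\partial_{F\theta}\Wc$ is differentiable at $(\Id,\theta_c)$.
\end{enumerate}
Under (L.3) we set $\G\coloneqq\theta_c\partial_{FF\theta}\Wc(\Id,\theta_c)$, with $\G\coloneqq0$ for $\theta_c=0$. By frame indifference, $\B$ is symmetric, and $\CW$, $\CD$, $\G$ are symmetric tensors which vanish on skew matrices.

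Let $\alpha\in[1,2]$. We consider data of the form
\begin{equation}\label{data}
y_0=\id+\eps u_0^\eps,\quad v_0=\eps u_1^\eps,\quad\ell=\eps f^\eps,\quad\theta_0=\theta_c+\eps^\alpha\mu_0^\eps\ge0,\quad\theta_\flat=\theta_c+\eps^\alpha\mu_\flat^\eps\ge0 ,
\end{equation}
where $u_0^\eps\in V_p$ and, as $\eps\to0$,
\begin{equation}\label{dataconv}
\begin{gathered}
u_0^\eps\to u_0\text{ in }V,\qquad\eps^{p-2}\|\nabla^2u_0^\eps\|_{L^p(\Omega)}^p\to0,\qquad f^\eps\to f\text{ in }W^{1,1}(I;V^*),\\
u_1^\eps\to u_1\text{ and }\mu_0^\eps\to\mu_0\text{ in }L^2(\Omega),\qquad\mu_\flat^\eps\to\mu_\flat\text{ in }L^2(I\times\Gamma).
\end{gathered}
\end{equation}
For $z\in V$ and $b\in H^1(\Omega)$ define
\begin{align*}
\langle L_1(u,\mu),z\rangle&\coloneqq\langle\rho\ddot u,z\rangle+\int_\Omega\big(\CW e(u)+\CD e(\dot u)+\B\mu\big):\nabla z,\\
\langle L_2\mu,b\rangle&\coloneqq\langle\bar c_V\dot\mu,b\rangle+\int_\Omega\K_0\nabla\mu\cdot\nabla b+\kappa\int_\Gamma\mu b .
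\end{align*}
The limit problem is
\begin{equation}\label{limit}
L_1(u,\mu^{(\alpha)})=f,\qquad\langle L_2\mu,b\rangle=\int_\Omega h^{(\alpha)}b+\kappa\int_\Gamma\mu_\flat b\quad\text{for all }b,
\end{equation}
with $u(0)=u_0$, $\rho\dot u(0)=\rho u_1$, and $\mu(0)=\mu_0$, where
\[
\mu^{(\alpha)}\coloneqq\begin{cases}\mu&\text{if }\alpha=1,\\0&\text{if }\alpha>1,\end{cases}\qquad
h^{(\alpha)}\coloneqq\begin{cases}\theta_c\B:e(\dot u)&\text{if }\alpha=1,\\0&\text{if }1<\alpha<2,\\ \big(\CD e(\dot u)+\G e(u)\big):e(\dot u)&\text{if }\alpha=2.\end{cases}
\]
For $\alpha=1$ this is \eqref{classical}, and for $\rho=\theta_c=0$ it is the system of \cite{BFK}. The term containing $\G$ reflects the temperature dependence of the elastic moduli.

For $\alpha<2$, problem \eqref{limit} has a unique solution in $\cU\times\cW$, where
\[
\cU\coloneqq\{u\in H^1(I;V):\rho\ddot u\in L^2(I;V^*)\},\qquad\cW\coloneqq L^2(I;H^1(\Omega))\cap H^1(I;H^1(\Omega)^*).
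\]
This is standard: one tests with $(\dot u,\mu)$, uses Korn's inequality for $\CD$, and treats the terms with $\CW$ and $\B$ by Gronwall's lemma. No sign condition on $\CW$ is needed. For $\alpha=2$ the same argument determines $u\in\cU$, but $h^{(2)}$ is only integrable. Then $\mu$ is defined as the limit, in the norm $\|\cdot\|_X$, of the solutions in $\cW$ with sources $h_n\in L^2(I\times\Omega)$ such that $\|h_n-h^{(2)}\|_1\to0$. Indeed, testing with $T_k(\mu'-\mu'')$ and using Lemma \ref{lem:BG} below, we find
\begin{equation}\label{L1dep}
\|\mu'-\mu''\|_X\le C\|h'-h''\|_1
\end{equation}
for the solutions $\mu',\mu''$ with sources $h',h''$. So the limit exists, does not depend on $(h_n)_n$, and solves the equation for smooth test functions. In all cases we call $(u,\mu)$ \emph{the} solution of \eqref{limit}.

\begin{theorem}[Linearization with the exact dissipation rate]\label{thm:lin}
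Let $\rho\ge0$, $\theta_c\ge0$, and $\alpha\in[1,2]$. Assume {\rm(L.1)} and {\rm(L.2)}, and also {\rm(L.3)} if $\alpha>1$. Let $\eps\to0$ and $\tau=\tau(\eps)\to0$, where $\tau=0$ is allowed. For any $\tau$-solutions with data \eqref{data}--\eqref{dataconv}, the functions $\hat u_\eps\coloneqq\eps^{-1}(\hat y-\id)$ and $\ol\mu_\eps\coloneqq\eps^{-\alpha}(\ol\theta-\theta_c)$ satisfy
\[
\|\hat u_\eps-u\|_{H^1(I;V)}+\rho\|\partial_t\hat u_\eps-\dot u\|_{L^\infty(I;L^2(\Omega))}+\|\ol\mu_\eps-\mu\|_X\to0,
\]
where $(u,\mu)$ is the solution of \eqref{limit}, and the middle term is omitted if $\rho=0$. Moreover, $\esssup_I\cH(\ol y)+\sigma_T=o(\eps^2)$.
\end{theorem}

Since the data may depend on $\eps$, the other exponents reduce to these.

\begin{corollary}[Arbitrary exponents]\label{cor:alpha}
Let $\alpha>0$, assume {\rm(L.1)} and {\rm(L.2)}, and let the rescaled data in \eqref{data} be independent of $\eps$. Put $\alpha_1\coloneqq\alpha\wedge1$. Put $\alpha_2\coloneqq\alpha\wedge2$ if {\rm(L.3)} holds, and $\alpha_2\coloneqq\alpha_1$ otherwise. Then $\eps^{-\alpha_1}(\hat y-\id)$ and $\eps^{-\alpha_2}(\ol\theta-\theta_c)$ converge, in the norms of Theorem \ref{thm:lin}, to the solution of \eqref{limit} for the exponent $\alpha_2/\alpha_1$. In this problem, $(u_0,u_1,f)$ is replaced by zero if $\alpha_1<1$, and $(\mu_0,\mu_\flat)$ is replaced by zero if $\alpha_2<\alpha$.
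\end{corollary}

This is Theorem \ref{thm:lin} with $(\eps^{\alpha_1},\alpha_2/\alpha_1)$ in place of $(\eps,\alpha)$. It shows that $\hat u_\eps$ blows up for $\alpha<1$, and $\ol\mu_\eps$ blows up for $\alpha>\alpha_2$, unless the corresponding limit in the corollary vanishes.

For error estimates we need more regular coefficients:
\begin{enumerate}[leftmargin=3.5em]
\item[(L.4)] $\Wel$ and $\Wc(\cdot,\theta_c)$ are $C^3$ near $\Id$; $c_V$ and $\partial_{F\theta}\Wc$ are $C^2$ in a neighborhood of $(\Id,\theta_c)$ in $GL^+(d)\times[0,\infty)$; $D$ is locally Lipschitz; and $\K$ is Lipschitz in $\theta$, uniformly in $x$.
\end{enumerate}

\begin{theorem}[Rate of convergence]\label{thm:rate}
In the setting of Theorem \ref{thm:lin}, assume {\rm(L.4)}, let the rescaled data be independent of $\eps$, and suppose that $u\in C^2(I;V_p)$ and $\mu\in C^2(I\times\ol\Omega)$. Then, for small $\eps$ and $\tau$,
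\[
\|\hat u_\eps-u\|_{H^1(I;V)}+\|\ol\mu_\eps-\mu\|_X\le C(\tau+\eps^\beta),\qquad
\beta\coloneqq\begin{cases}\min\{1,\frac p2-1\}&\text{if }\alpha\in\{1,2\},\\ \min\{\alpha-1,2-\alpha,\frac p2-1\}&\text{if }1<\alpha<2.\end{cases}
\]
For $\alpha=1$ and $p\ge4$, the exponent $\beta=1$ cannot be improved in general.
\end{theorem}

We do not claim that the exponent $\frac p2-1$ is optimal. Our last result shows that admissibility cannot be omitted from Theorem \ref{thm:lin}.

\begin{theorem}[Failure for general weak solutions]\label{thm:counter}
For any $\Omega$, $\rho\ge0$, $\theta_c\ge0$, and $\alpha\in[1,2]$ there are a material satisfying all of the above assumptions, $\eps$-independent rescaled data, and weak solutions $(y_\eps,\theta_\eps)$ with $\sigma=0$ and continuous temperature, such that $\eps^{-\alpha}(\theta_\eps-\theta_c)$ is independent of $\eps$ and differs from $\mu$.
\end{theorem}

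\begin{remark}[The role of the conductivity]
The example uses a conductivity $\K=\K(x)$ which is continuous on $\ol\Omega$. For this conductivity, the linear heat equation has two nonnegative distributional solutions in $L^1(I;W^{1,1}(\Omega))$ with the same data. This is why we have fixed a smaller uniqueness class for \eqref{limit} than the one in \cite[Definition 2.6]{BFK}. We do not know whether all weak solutions are admissible when $\K$ is independent of $x$.
\end{remark}

\section{The staggered scheme and a priori bounds}\label{sec:scheme}

We begin with two known tools. The first is \cite[Theorem 3.1 and Corollary 3.4]{MR}, which rest on \cite{HK} and \cite{Po}; see also \cite[Lemmas 3.1 and 3.2]{BFK}.

\begin{lemma}[Determinant bound and Korn's inequality]\label{lem:korn}
For every $M>0$ there are $c_M,C_M>0$ such that each $y\in\Yid$ with $\cM(y)\le M$ satisfies $\|y\|_{W^{2,p}(\Omega)}\le C_M$, $\det\nabla y\ge c_M$, and
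\[
\|\nabla z^T\nabla y+\nabla y^T\nabla z\|^2\ge c_M\|z\|_V^2\qquad\text{for all }z\in V.
\]
\end{lemma}

The second is a homogeneous form of the estimates of \cite{BG}, with the level-set proof of \cite{B6}.

\begin{lemma}[Bounds from truncations]\label{lem:BG}
Let $m\in L^1(I;W^{1,1}(\Omega))$ and $\eta>0$. If
\[
\esssup_I\int_\Omega\Theta_k(m)+\|\nabla T_k(m)\|_2^2\le\eta k+\eta^2\qquad\text{for all }k>0,
\]
then $\|m\|_X\le C\eta$, where $C$ depends only on $\Omega$, $T$, $r$, and $s$.
\end{lemma}

\begin{proof}
Replacing $m$ by $m/\eta$, we may assume $\eta=1$. The choice $k=1$ bounds $m$ in $L^\infty(I;L^1(\Omega))$. For $k\ge1$, the parabolic embedding
\begin{equation}\label{embed}
\|g\|_{2+4/d}\le C\big(\|g\|_{L^\infty(I;L^2(\Omega))}+\|\nabla g\|_2\big)
\end{equation}
gives $\|T_k(m)\|_{2+4/d}\le C\sqrt k$, and so $|\{|m|>k\}|\le Ck^{-(d+2)/d}$. Hence, for $\lambda\ge1$,
\[
|\{|\nabla m|>\lambda\}|\le Ck\lambda^{-2}+Ck^{-(d+2)/d}.
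\]
With $k=\lambda^{d/(d+1)}$, the right-hand side is $C\lambda^{-(d+2)/(d+1)}$. Integrating the two distribution functions yields the bounds in $L^s$ and $L^r$.
\end{proof}

For a $\tau$-solution with $\tau\ge0$ we use the notation
\begin{equation}\label{notation}
\begin{gathered}
v\coloneqq\partial_t\hat y,\qquad F\coloneqq\nabla y,\qquad w\coloneqq\Win(F,\theta),\qquad\A\coloneqq\A(\ul F,\ul\theta),\qquad\cK\coloneqq\cK(\ul F,\ul\theta),\\
S\coloneqq\partial_FW(\ol F,\ul\theta)+\A\nabla v,\qquad h\coloneqq\big(\A\nabla v+P(\ul F,\ul\theta)\big):\nabla v .
\end{gathered}
\end{equation}

\subsection{Solvability of the steps and energy bounds}

\begin{proposition}[Energy bounds]\label{prop:energy}
There are $\tau_0,c,C>0$ and a compact set $\cN\subset GL^+(d)$, depending on the data only through $E_0$, such that Theorem {\rm\ref{thm:exist}(i)} holds and every $\tau$-solution with $0\le\tau<\tau_0$ satisfies
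\[
\esssup_I\big(\rho\|v\|^2+\cM(\ol y)+\|\ol\theta\|_{L^1(\Omega)}\big)+\|v\|_{L^2(I;V)}\le C .
\]
Moreover, $\hat F\in\cN$, $\ c\le\cK\le C$, and $\int_\Omega\A\nabla z:\nabla z\ge c\|z\|_V^2$ for all $z\in V$ and a.e.\ $t$. If $\tau>0$ and $S^j$ is the value of $S$ in the $j$-th step, then
\begin{equation}\label{EL}
\int_\Omega\Big(\rho\frac{v^j-v^{j-1}}\tau\cdot z+S^j:\nabla z+\partial_GH(\nabla^2y^j)\tdot\nabla^2z\Big)=\langle\ell^j,z\rangle\qquad\text{for all }z\in V_p .
\end{equation}
\end{proposition}

\begin{proof}
Let $E\coloneqq\frac\rho2\|v\|^2+\cM(\ol y)+\int_\Omega\ol w$, and let $E^0$ be the corresponding energy of the initial data.

\emph{Step 1 (Choice of the bound):} Suppose that $E$ is bounded on an initial time interval and satisfies there
\begin{equation}\label{total}
E(t)\le E^0+1+\kappa\|\theta_\flat\|_{L^1(I\times\Gamma)}+\int_0^{\bar t}\langle\ell,v\rangle .
\end{equation}
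Let $E^*$ be the maximum of $E^0$ and the essential supremum of $E$ on this interval. We integrate the last term by parts and use $\|y-\id\|_V^2\le C(1+\cM(y))$. This gives $E^*\le C+C(1+E^*)^{1/2}$. Thus $E^*\le M$ for a constant $M=M(E_0)$, which we now fix.

\emph{Step 2 ($\tau=0$):} By Lemma \ref{lem:korn}, $\nabla y$ takes values in a compact subset of $GL^+(d)$, so the chain rule applies to $\Wel(\nabla y)$. Hence \eqref{w:energy} is the case $\tau=0$ of
\begin{equation}\label{mechen}
\frac\rho2\|v(t)\|^2+\cM(\ol y(t))+\sigma_t+\int_0^{\bar t}\!\!\int_\Omega h\le\frac\rho2\|v_0\|^2+\cM(y_0)+\int_0^{\bar t}\big(\langle\ell,v\rangle+C_M\tau\|v\|_V^2\big).
\end{equation}
Test functions depending only on time in \eqref{w:heat} give
\begin{equation}\label{heaten}
\int_\Omega\ol w(t)=\int_\Omega\Win(\nabla y_0,\theta_0)+\sigma_t+\int_0^{\bar t}\!\!\int_\Omega h+\kappa\int_0^{\bar t}\!\!\int_\Gamma(\theta_\flat-\ol\theta).
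\end{equation}
So $E$ is bounded, and the sum of the two relations gives \eqref{total}. Thus $E\le M$. By Lemma \ref{lem:korn}, (D), and \eqref{lip}, we have $\int_\Omega h\ge c_M\|v\|_V^2-C_M$. Then \eqref{mechen} bounds $v$ in $L^2(I;V)$. The remaining claims follow from Lemma \ref{lem:korn} and $\ol w\ge c_0\ol\theta$.

\emph{Step 3 (Mechanical step):} Let $\tau>0$, and assume inductively that the steps up to $j-1$ exist and have energy at most $M$. All smallness conditions on $\tau$ below depend only on $M$ and $E_0$. Let $y$ be a competitor in \eqref{step:mech} whose value does not exceed that of $y^{j-1}$, and put $a\coloneqq\|y-y^{j-1}\|_V$. By Lemma \ref{lem:korn} and (C.2),
\[
\cM(y)+\frac{c_M}\tau a^2\le M+C_M(a+a^2),\qquad\text{and hence}\qquad\cM(y)+\frac{c_M}{2\tau}a^2\le M+1
\]
for small $\tau$. Lemma \ref{lem:korn}, the compact embedding $W^{2,p}(\Omega)\subset C^1(\ol\Omega)$, and the convexity of $H$ now yield a minimizer $y^j$. Since $\det\nabla y^j$ is bounded away from zero, \eqref{EL} holds. The difference $F^j-F^{j-1}$ is bounded in $C^{1-d/p}(\ol\Omega)$ and is $O(\sqrt\tau)$ in $L^2(\Omega)$, so it is uniformly small. Therefore the segments $[F^{j-1}(x),F^j(x)]$ lie in a fixed compact set $\cN\subset GL^+(d)$.

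\emph{Step 4 (Thermal step):} Since $h^j\in L^\infty(\Omega)$ and $c_V\in[c_0,C_0]$, equation \eqref{step:heat} is the Euler--Lagrange equation of a coercive and strictly convex functional on $H^1(\Omega)$. It thus has a unique solution. For its sign we argue as in \cite[Proposition 3.8]{BFK}. By frame indifference, $P(F,\theta)=F\Sigma$ with $\Sigma$ symmetric. So $P:\dot F=\frac12\Sigma:\dot C$, and $|\Sigma|\le C_M\sqrt\theta$ by \eqref{lip}. Young's inequality and (D) give $h^j\ge-C_M\theta^{j-1}\ge-w^{j-1}/\tau$ for small $\tau$. Testing \eqref{step:heat} with $\theta^j\wedge0$ then shows $\theta^j\ge0$.

\emph{Step 5 (Closing the induction):} For $i\le j$, Taylor's formula on $[F^{i-1},F^i]$ and (C.3) give
\[
\tau S^i:\nabla v^i\ge\Wel(F^i)-\Wel(F^{i-1})+\tau h^i-C_M\tau^2|\nabla v^i|^2 .
\]
We test \eqref{EL} with $\tau v^i$, use the convexity of $H$ and of $|\cdot|^2$, and sum. This proves \eqref{mechen} for $t\le j\tau$. As in Step 2, it follows that $\int_0^{j\tau}\|v\|_V^2\le C_M$ for small $\tau$. After decreasing $\tau_0$, the last term in \eqref{mechen} therefore contributes at most $1$. Choosing $b=1$ in \eqref{step:heat} gives \eqref{heaten}. So \eqref{total} holds for $t\le j\tau$, and Step 1 shows that the $j$-th step has energy at most $M$.
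\end{proof}

\subsection{Comparison with smooth functions}

The next two inequalities are the only form in which the equations enter the linearization.

\begin{lemma}[Relative inequalities]\label{lem:rel}
Consider a $\tau$-solution with $0\le\tau<\tau_0$. Let $\zeta\in C^1(I;V_p)$, $\vphi\in C^2(I\times\ol\Omega)$, and $k>0$. Set $a\coloneqq v-\ol\zeta$ and $b\coloneqq T_k(\ol\theta-\ol\vphi)$. Then, for a.e.\ $t$,
\begin{multline}\label{rel:mech}
\frac\rho2\|a(t)\|^2+\cH(\ol y(t))+\sigma_t+\int_0^{\bar t}\!\!\int_\Omega\big(S:\nabla a+\rho\dot\zeta\cdot a-\partial_GH(\nabla^2\ol y)\tdot\nabla^2\ol\zeta\big)\\
\le\frac\rho2\|v_0-\zeta(0)\|^2+\cH(y_0)+\int_0^{\bar t}\langle\ell,a\rangle
\end{multline}
and
\begin{multline}\label{rel:heat}
\int_\Omega\Phi_k(\ol F,\ol\theta,\ol\vphi)(t)+\int_0^{\bar t}\!\!\int_\Omega\int_0^b\big(\Pin(\hat F,\vphi+\lambda):\nabla v+c_V(\hat F,\vphi+\lambda)\dot\vphi\big)\di\lambda\\
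+\int_0^{\bar t}\!\!\int_\Omega\big(\cK\nabla\ol\theta\cdot\nabla b-hb\big)+\kappa\int_0^{\bar t}\!\!\int_\Gamma(\ol\theta-\theta_\flat)b\le\int_\Omega\Phi_k(\nabla y_0,\theta_0,\vphi(0))+k\sigma_t .
\end{multline}
\end{lemma}

\begin{proof}
Let $\tau=0$. Then \eqref{rel:heat} is \eqref{w:adm}. Testing \eqref{w:mech} with $\zeta$ times a cutoff in time, we get for a.e.\ $t$
\[
\rho\int_\Omega\big(v(t)\cdot\zeta(t)-v_0\cdot\zeta(0)\big)+\int_0^t\!\!\int_\Omega\big(S:\nabla\zeta+\partial_GH(\nabla^2y)\tdot\nabla^2\zeta-\rho v\cdot\dot\zeta\big)=\int_0^t\langle\ell,\zeta\rangle .
\]
We subtract this from \eqref{w:energy} and add $\frac\rho2\|\zeta(t)\|^2-\rho\int_0^t\!\int_\Omega\dot\zeta\cdot\zeta=\frac\rho2\|\zeta(0)\|^2$. The result is \eqref{rel:mech}.

Let $\tau>0$. Since $a$ and $b$ are constant on each time step, the means $\ell^j$ and $\theta^j_\flat$ may be replaced by $\ell$ and $\theta_\flat$ under the time integrals. To obtain \eqref{rel:mech}, test \eqref{EL} with $\tau a^j=\tau(v^j-\zeta^j)$, write $v^j-v^{j-1}=a^j-a^{j-1}+\int_{(j-1)\tau}^{j\tau}\dot\zeta$, use the convexity of $H$ and $|\cdot|^2$, and sum over $j$.

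For \eqref{rel:heat}, note that $b^j=T_k(\theta^j-\vphi^j)$ is the maximizer in \eqref{Phi} at step $j$, and a competitor at step $j-1$. Hence
\begin{multline*}
\Phi_k(F^j,\theta^j,\vphi^j)-\Phi_k(F^{j-1},\theta^{j-1},\vphi^{j-1})\\
\le(w^j-w^{j-1})b^j-\int_0^{b^j}\big(\Win(F^j,\vphi^j+\lambda)-\Win(F^{j-1},\vphi^{j-1}+\lambda)\big)\di\lambda .
\end{multline*}
The function $(F,\vphi)\mapsto\int_0^{b^j}\Win(F,\vphi+\lambda)\di\lambda$ is $C^1$. So the last integral equals
\[
\int_{(j-1)\tau}^{j\tau}\int_0^{b^j}\big(\Pin(\hat F,\vphi+\lambda):\nabla v+c_V(\hat F,\vphi+\lambda)\dot\vphi\big)\di\lambda .
\]
It remains to integrate over $\Omega$, insert \eqref{step:heat} with $b=b^j$, and sum over $j$.
\end{proof}

\section{Existence of admissible solutions}\label{sec:exist}

Part (i) of Theorem \ref{thm:exist} is contained in Proposition \ref{prop:energy}. For part (ii) we use the following consequence of \cite[Theorem 5]{Si}: a family bounded in $L^1(I;W^{1,1}(\Omega))$ and in $BV(I;W_0^{2,p}(\Omega)^*)$ is relatively compact in $L^1(I\times\Omega)$. In this section we pass to subsequences without relabeling, and we write $\A_\tau$, $\cK_\tau$, $S_\tau$, $h_\tau$ for the discrete quantities in \eqref{notation}.

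\begin{proof}[Proof of Theorem {\rm\ref{thm:exist}(ii)}]
\emph{Step 1 (Compactness):} By Proposition \ref{prop:energy}, $\hat y-\id$ is bounded in $L^\infty(I;V_p)\cap H^1(I;V)$. By interpolation and the Arzel\`a--Ascoli theorem, there is $y$ with $y(0)=y_0$ such that $\hat F,\ol F,\ul F\to\nabla y$ uniformly, $v\rightharpoonup\dot y$ in $L^2(I;V)$, and $\ol y(t)\rightharpoonup y(t)$ in $W^{2,p}$ for every $t$. In particular, $y(t)\in\Yid$ and $\cM(y(t))\le C$.

Since $h_\tau$ and $\nabla v$ are bounded in $L^1(I\times\Omega)$, inequality \eqref{rel:heat} with $\vphi=0$ gives
\begin{equation}\label{Tk}
\esssup_I\int_\Omega\Theta_k(\ol\theta)+\|\nabla T_k(\ol\theta)\|_2^2\le Ck\qquad\text{for all }k>0 .
\end{equation}
By Lemma \ref{lem:BG}, $\|\ol\theta\|_X\le C$. As $|\nabla\ol w|\le C(|\nabla\ol\theta|+|\nabla^2\ol y|)$, the functions $\ol w$ are bounded in $L^1(I;W^{1,1}(\Omega))$. By \eqref{step:heat} they are also bounded in $BV(I;W^{2,p}_0(\Omega)^*)$. So they converge in $L^1(I\times\Omega)$. Since $c_V\ge c_0$, $\Pin$ is bounded, and $\ol F$ converges uniformly, $\ol\theta$ converges in $L^1(I\times\Omega)$ to some $\theta\ge0$. The convergence also holds a.e., in $L^s(I\times\Omega)$, and weakly in $L^r(I;W^{1,r}(\Omega))$. The traces converge in $L^1(I\times\Gamma)$, because $\|g\|_{L^1(\Gamma)}\le\gamma\|g\|_{W^{1,r}(\Omega)}+C_\gamma\|g\|_{L^1(\Omega)}$ for every $\gamma>0$. By continuity of translations, $\ul\theta\to\theta$ and $\hat w\to\Win(\nabla y,\theta)$ in $L^1(I\times\Omega)$. Thus $\A_\tau$, $\cK_\tau$, $P(\ul F,\ul\theta)$, and $\partial_FW(\ol F,\ul\theta)$ converge boundedly and a.e., and $S_\tau\rightharpoonup S$ in $L^2$.

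If $\rho>0$, then \eqref{EL} bounds $v$ in $BV(I;W_0^{2,p}(\Omega)^*)$. The compactness criterion and \eqref{embed} then give $v,\ul v,\hat v\to\dot y$ in $L^2(I\times\Omega)$, and $v(t)\to\dot y(t)$ in $L^2(\Omega)$ for a.e.\ $t$.

\emph{Step 2 (Momentum balance):} We test \eqref{EL} at time $t$ with $\ol y(t)-y(t)$ and integrate in time. The terms with $S_\tau$ and $\ell$ tend to zero. The inertial term equals
\[
\rho\int_\Omega\hat v(T)\cdot(\hat y-y)(T)-\rho\int_I\!\int_\Omega\hat v\cdot(v-\dot y)+\rho\int_I\!\int_\Omega\partial_t\hat v\cdot(\ol y-\hat y).
\]
It tends to zero as well, since $|\partial_t\hat v\cdot(\ol y-\hat y)|\le|v-\ul v||v|$. Hence $\int_I\int_\Omega\partial_GH(\nabla^2\ol y)\tdot\nabla^2(\ol y-y)\to0$. Minty's argument for the monotone map $\partial_GH$ gives $\partial_GH(\nabla^2\ol y)\rightharpoonup\partial_GH(\nabla^2y)$ in $L^{p/(p-1)}(I\times\Omega)$. After an integration by parts in time, \eqref{EL} therefore converges to \eqref{w:mech}.

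\emph{Step 3 (The defect measure):} We split
\[
\A_\tau\nabla v:\nabla v=\sigma^\tau+\A_\tau\nabla\dot y:(2\nabla v-\nabla\dot y),\qquad\sigma^\tau\coloneqq\A_\tau\nabla(v-\dot y):\nabla(v-\dot y)\ge0 .
\]
Let $\sigma$ be a weak$^*$ limit of $\sigma^\tau$ as measures on $I\times\ol\Omega$, restricted to $[0,T)\times\ol\Omega$. Then $\int_0^{\bar t}\!\int_\Omega\sigma^\tau\to\sigma_t$ for all but countably many $t$. If $b_\tau\to b$ boundedly and a.e., the weak convergence of $\nabla v$ gives
\begin{equation}\label{weakstrong}
\int_I\!\int_\Omega(h_\tau-\sigma^\tau)b_\tau\to\int_I\!\int_\Omega hb,\qquad\int_I\!\int_\Omega(S_\tau:\nabla v-\sigma^\tau)b_\tau\to\int_I\!\int_\Omega(S:\nabla\dot y)\,b .
\end{equation}
By the first relation and Step 1, equation \eqref{step:heat} converges to \eqref{w:heat}, again after an integration by parts in time. By the second relation and the weak lower semicontinuity of $\cH$, inequality \eqref{rel:mech} with $\zeta=0$ yields \eqref{w:energy}.

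\emph{Step 4 (Admissibility):} Fix $k$ and $\vphi$. The functions $b_\tau\coloneqq T_k(\ol\theta-\ol\vphi)$ converge boundedly and a.e.\ to $b\coloneqq T_k(\theta-\vphi)$. By \eqref{Tk} at height $k+\|\vphi\|_\infty$, they also converge weakly in $L^2(I;H^1(\Omega))$. We take the lower limit in \eqref{rel:heat}. Fatou's lemma applies to the first term for a.e.\ $t$. In the second term, the coefficients of $\nabla v$ and $\dot\vphi$ converge boundedly and a.e. Next,
\[
\cK_\tau\nabla\ol\theta\cdot\nabla b_\tau=|\cK_\tau^{1/2}\nabla b_\tau|^2+\cK_\tau\nabla\ol\vphi\cdot\nabla b_\tau ,
\]
where the integral of the first summand is weakly lower semicontinuous and that of the second converges. The boundary term converges by Step 1. Finally, \eqref{weakstrong} and $b_\tau\le k$ give $\limsup\int_0^{\bar t}\!\int_\Omega h_\tau b_\tau\le\int_0^t\!\int_\Omega hb+k\sigma_t$. This proves \eqref{w:adm}.
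\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:exist}(iii)}]
As in \cite{MR}, we use a chain rule. Let $J(z)\coloneqq\cH(\id+z)$ for $z\in V_p$, and $J\coloneqq+\infty$ on $V\setminus V_p$. This functional is convex and lower semicontinuous on the Hilbert space $V$. Define $g\in L^2(I;V^*)$ by $\langle g,z\rangle\coloneqq\langle\ell,z\rangle-\int_\Omega S:\nabla z$. For $\rho=0$, equation \eqref{w:mech} implies $g(t)\in\partial J(y(t)-\id)$ for a.e.\ $t$. Since $y-\id\in H^1(I;V)$, \cite[Lemme 3.3]{Br} shows that $t\mapsto\cH(y(t))$ is absolutely continuous on $I$ with derivative $\langle g,\dot y\rangle$. So \eqref{w:energy} is an equality once $\sigma_t$ is removed. This forces $\sigma=0$.
\end{proof}

\section{Convergence to the linearized system}\label{sec:lin}

We work under the assumptions of Theorem \ref{thm:lin}. By \eqref{dataconv} and Morrey's inequality, $\eps\nabla u_0^\eps\to0$ uniformly. So \eqref{E0} holds with a fixed $E_0$ for small $\eps$, and Proposition \ref{prop:energy} applies uniformly in $\eps$. We enlarge $\cN$ so that it contains $\{|F-\Id|\le\frac12\}$. We write $v_\eps\coloneqq\partial_t\hat u_\eps$, $\ol u_\eps\coloneqq\eps^{-1}(\ol y-\id)$, and $\ul u_\eps\coloneqq\eps^{-1}(\ul y-\id)$.

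All constants are independent of $\eps$, $\tau$, and the truncation height $k$. Constants denoted by $C_*$ may depend on the comparison functions $z$ and $\psi$ below, while $c$ and $C$ do not.

\subsection{A stability estimate}

Put $P_0\coloneqq P(\Id,\theta_c)$ and $\Pin_0\coloneqq\Pin(\Id,\theta_c)$, so that $P_0-\Pin_0=\theta_c\B$.

\begin{lemma}[Expansion of the coefficients]\label{lem:exp}
There is a bounded nondecreasing function $\omega$ with $\omega(0+)=0$ such that, for $F\in\cN$, $\theta\in\R$ ($\theta\ge0$ in the case of $\A$), and $n\coloneqq|F-\Id|+|\theta-\theta_c|\wedge1$,
\begin{gather}
|\A(F,\theta)-\CD|+|c_V(F,\theta)-\bar c_V|+|P(F,\theta)-P_0|+|\Pin(F,\theta)-\Pin_0|\le\omega(n),\label{exp0}\\
|\partial_FW(F,\theta)-\CW(F-\Id)-\B\,T_1(\theta-\theta_c)|\le n\,\omega(n).\label{exp1}
\end{gather}
Under {\rm(L.3)}, there are also tensors $\G_1,\G_2$ with $\G_1-\G_2=\G$ and
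\begin{equation}\label{exp2}
|P(F,\theta)-P_0-\G_1(F-\Id)|+|\Pin(F,\theta)-\Pin_0-\G_2(F-\Id)|\le n\,\omega(n)+C\big(|\theta-\theta_c|\wedge1\big).
\end{equation}
Under {\rm(L.4)}, one can take $\omega(n)\le Cn$.
\end{lemma}

\begin{proof}
All left-hand sides are bounded, so only small $n$ matter. Estimate \eqref{exp0} expresses continuity at $(\Id,\theta_c)$. Estimate \eqref{exp1} follows from (L.1), (L.2), and $\partial_FW(F,\theta)=\partial_FW(F,\theta_c)+\int_{\theta_c}^\theta\partial_{F\theta}\Wc(F,\lambda)\di\lambda$. If $\theta_c=0$, then \eqref{exp2} holds with $\G_1=\G_2=0$ by \eqref{lip}. If $\theta_c>0$, it expresses the differentiability of $P$ and $\Pin$ at $(\Id,\theta_c)$. The last claim follows from Taylor's formula.
\end{proof}

For $\Lambda\ge0$ we introduce the uniformly bounded functions
\[
n_\eps\coloneqq|\ol F-\Id|+|\ul F-\Id|+|\ol\theta-\theta_c|\wedge1+|\ul\theta-\theta_c|\wedge1,\qquad\omega_\eps\coloneqq\omega(n_\eps+\Lambda\eps)+|\cK-\K_0|
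\]
on $I\times\Omega$. We first rewrite \eqref{rel:heat} at a general temperature scale $\delta$. It will be used for $\delta=\eps$ and for $\delta=\eps^\alpha$.

\begin{lemma}[Rescaled thermal inequality]\label{lem:resc}
Let $0<\delta\le\eps$, $k>0$, $\psi\in C^2(I\times\ol\Omega)$, and $\Lambda\ge2\|\psi\|_\infty$. Set
\begin{gather*}
m\coloneqq\frac{\ol\theta-\theta_c}\delta-\ol\psi,\qquad m_0\coloneqq\frac{\theta_0-\theta_c}\delta-\psi(0),\qquad b\coloneqq T_k(m),\\
Z\coloneqq P(\ul F,\ul\theta)-\int_0^1\Pin(\hat F,\theta_c+\delta\psi+\lambda\delta b)\di\lambda,\qquad g\coloneqq\frac1\delta\big(\eps^2\A\nabla v_\eps+\eps Z\big):\nabla v_\eps .
\end{gather*}
Then $|Z-\theta_c\B|\le2\omega_\eps$ and, for a.e.\ $t$,
\begin{multline}\label{resc}
c\int_\Omega\Theta_k(m(t))+c\int_0^{\bar t}\|\nabla b\|^2\le C\int_\Omega\Theta_k(m_0)+\frac{k\sigma_t}\delta\\
+\int_0^{\bar t}\Big(\int_\Omega gb+\kappa\frac{\eps^\alpha}\delta\int_\Gamma\mu_\flat^\eps b-\langle L_2\psi,b\rangle+C_*(\tau+\|\omega_\eps\|)\|b\|_{H^1(\Omega)}\Big).
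\end{multline}
\end{lemma}

\begin{proof}
For $\lambda\in[0,1]$ we have
\begin{equation}\label{between}
|\delta\psi+\lambda\delta b|\le|\ol\theta-\theta_c|+\Lambda\delta,\qquad|\hat F-\Id|\le|\ol F-\Id|+|\ul F-\Id| .
\end{equation}
So \eqref{exp0} gives the bound on $Z$. It also shows that $\tilde c\coloneqq\int_0^1c_V(\hat F,\theta_c+\delta\psi+\lambda\delta b)\di\lambda$ satisfies $|\tilde c-\bar c_V|\le\omega_\eps$ wherever $b\ne0$.

We apply \eqref{rel:heat} with $\vphi=\theta_c+\delta\psi$ and with $\delta k$ in place of $k$, and divide by $\delta^2$. The terms with $\Phi_{\delta k}$ become comparable to $\Theta_k(m)$ and $\Theta_k(m_0)$. The terms with $h$ and $\Pin$ combine to $gb$ on the right-hand side, and the term with $c_V$ becomes $\tilde c\,\dot\psi b$. The diffusion term becomes $\cK\nabla b\cdot\nabla b+\cK\nabla\ol\psi\cdot\nabla b$. The boundary term becomes $\kappa(m+\ol\psi-\eps^\alpha\delta^{-1}\mu_\flat^\eps)b$, where $mb\ge0$. Replacing $\tilde c$, $\cK$, and $\ol\psi$ by $\bar c_V$, $\K_0$, and $\psi$ in the terms containing $\psi$ produces $\langle L_2\psi,b\rangle$, up to the last term in \eqref{resc}.
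\end{proof}

The next estimate compares a nonlinear solution with an approximate solution of \eqref{classical}. For $z\in C^2(I;V_p)$ and $\psi\in C^2(I\times\ol\Omega)$, define the residuals
\[
r_1\coloneqq f^\eps-L_1(z,\psi),\qquad\langle r_2,b\rangle\coloneqq\int_\Omega(\theta_c\B:\nabla\dot z)\,b+\kappa\eps^{\alpha-1}\int_\Gamma\mu_\flat^\eps b-\langle L_2\psi,b\rangle,
\]
and
\begin{multline*}
\Delta_\eps\coloneqq\|u_0^\eps-z(0)\|_V^2+\rho\|u_1^\eps-\dot z(0)\|^2+\|\eps^{\alpha-1}\mu_0^\eps-\psi(0)\|^2+\eps^{-2}\cH(y_0)\\
+\|r_1\|_{L^2(I;V^*)}^2+\|r_2\|_{L^2(I;H^1(\Omega)^*)}^2 .
\end{multline*}

\begin{proposition}[Stability]\label{prop:stab}
Let $\Lambda\coloneqq\|\nabla z\|_\infty+2\|\psi\|_\infty$, assume $\Lambda\eps\le\frac12$, and let $\tau$ be small. Set $\zeta\coloneqq\dot z$, $a\coloneqq v_\eps-\ol\zeta$, and $b\coloneqq\eps^{-1}T_1(\ol\theta-\theta_c-\eps\ol\psi)$. Then
\begin{multline}\label{stab}
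\|\hat u_\eps-z\|_{H^1(I;V)}^2+\esssup_I\big(\rho\|a\|^2+\|b\|^2+\eps^{-2}\cH(\ol y)\big)+\eps^{-2}\sigma_T\\
\le C\Delta_\eps+C_*\big(\tau^2+\eps^2+\eps^{p-2}+\|\omega_\eps\|_2^2\big).
\end{multline}
\end{proposition}

\begin{proof}
We write $\Delta$ for any quantity of the form of the right-hand side of \eqref{stab}.

\emph{Step 1 (Mechanical part):} Let $\ul b\coloneqq\eps^{-1}T_1(\ul\theta-\theta_c-\eps\ul\psi)$. By \eqref{lip},
\[
\big|\partial_FW(\ol F,\ul\theta)-\partial_FW(\Id+\eps\nabla z,\theta_c+\eps\ul\psi)\big|\le C\eps\big(|\nabla(\ol u_\eps-z)|+|\ul b|\big).
\]
We expand the second term on the left by \eqref{exp1}, with $n\le\Lambda\eps$, and we use \eqref{exp0} for $\A$. This gives
\[
\eps^{-1}S=\A\nabla a+\CW e(z)+\CD e(\dot z)+\B\psi+\Xi,\qquad|\Xi|\le C\big(|\nabla(\ol u_\eps-z)|+|\ul b|\big)+C_*(\tau+\omega_\eps).
\]
By (H) and Young's inequality, $|\partial_GH(\nabla^2\ol y)|\,|\eps\nabla^2\ol\zeta|\le CH(\nabla^2\ol y)+C\eps^p|\nabla^2\ol\zeta|^p$. We apply \eqref{rel:mech} to $\eps\zeta$ and divide by $\eps^2$ to obtain
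\begin{multline}\label{s1}
\frac\rho2\|a(t)\|^2+\frac{\cH(\ol y(t))+\sigma_t}{\eps^2}+\int_0^{\bar t}\!\!\int_\Omega\A\nabla a:\nabla a\\
\le\Delta+\int_0^{\bar t}\Big(\big(\|r_1\|_{V^*}+\|\Xi\|\big)\|a\|_V+C\eps^{-2}\cH(\ol y)\Big).
\end{multline}

\emph{Step 2 (Thermal part):} We use Lemma \ref{lem:resc} with $\delta=\eps$ and $k=1/\eps$, which yields the present function $b$. The decisive fact is that $|\eps b|\le1$. Since $v_\eps=a+\ol\zeta$, it implies
\[
\eps b\,\A\nabla v_\eps:\nabla v_\eps\le2\A\nabla a:\nabla a+C_*\eps|b| .
\]
Moreover, $|Z:\nabla v_\eps-\theta_c\B:\nabla\dot z|\le C|\nabla a|+C_*(\tau+\omega_\eps)$. With $\frac12b^2\le\Theta_k(m)$ and $\Theta_k(m_0)\le\frac12m_0^2$, inequality \eqref{resc} gives
\begin{multline}\label{s2}
c\|b(t)\|^2+c\int_0^{\bar t}\|\nabla b\|^2\le\Delta+\frac{\sigma_t}{\eps^2}+2\int_0^{\bar t}\!\!\int_\Omega\A\nabla a:\nabla a\\
+\int_0^{\bar t}\Big(C\|a\|_V\|b\|+\big(\|r_2\|_{H^1(\Omega)^*}+C_*(\eps+\tau+\|\omega_\eps\|)\big)\|b\|_{H^1(\Omega)}\Big).
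\end{multline}

\emph{Step 3 (Gronwall's lemma):} We add three times \eqref{s1} to \eqref{s2}. This absorbs the dissipation and the defect measure on the right of \eqref{s2}. The remaining dissipation controls $\|a\|_V^2$ by Proposition \ref{prop:energy}. Put
\[
Y(t)\coloneqq\rho\|a(t)\|^2+\|b(t)\|^2+\frac{\cH(\ol y(t))+\sigma_t}{\eps^2}+\int_0^{\bar t}\|a\|_V^2 .
\]
Young's inequality yields
\[
Y(t)\le\Delta+C\int_0^{\bar t}\big(Y+\|\ol u_\eps-z\|_V^2+\|\ul b\|^2\big).
\]
The function $\ol u_\eps(t)-z(t)$ differs from $u_0^\eps-z(0)+\int_0^{\bar t}a$ by at most $C_*\tau$ in $V$. Hence $\|\ol u_\eps-z\|_V^2\le\Delta+CY$. A shift in time gives $\int_0^{\bar t}\|\ul b\|^2\le\tau\Delta_\eps+\int_0^{\bar t}Y$. As $Y$ is constant on each time step when $\tau>0$, we arrive at
\[
Y(t)\le\Delta+C\tau Y(t)+C\int_0^tY .
\]
For $C\tau\le\frac12$, Gronwall's lemma gives $Y\le\Delta$ a.e. Since $\|v_\eps-\dot z\|_V\le\|a\|_V+C_*\tau$, this implies \eqref{stab}.
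\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}

\begin{proof}[\unskip\nopunct]
\emph{Step 1 (Convergence of the coefficients):} We first take $z=0$ and $\psi=0$ in Proposition \ref{prop:stab}. The right-hand side of \eqref{stab} is then bounded. Consequently,
\begin{equation}\label{apriori}
\|\hat u_\eps\|_{H^1(I;V)}\le C,\qquad\|n_\eps\|_2\le C\eps .
\end{equation}
So, for every fixed $\Lambda$, the bounded functions $\omega_\eps$ tend to zero in measure, and thus in $L^2(I\times\Omega)$.

\emph{Step 2 (Displacements):} The pair $(u,\mu^{(\alpha)})$ lies in $\cU\times\cW$. It solves \eqref{limit} for the exponent $1$, with thermal data $\lim_{\eps\to0}\eps^{\alpha-1}(\mu_0^\eps,\mu_\flat^\eps)$. For $\alpha>1$ this uses $\theta_c\B=0$. Let $\gamma>0$. Since $V_p$ is dense in $V$, there is a pair $(z,\psi)\in C^2(I;V_p)\times C^2(I\times\ol\Omega)$ at distance at most $\gamma$ from $(u,\mu^{(\alpha)})$ in $\cU\times\cW$. If $\alpha>1$ we take $\psi=0$.

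Recall that $\cW$ embeds into $C(I;L^2(\Omega))$, and that for $\rho>0$ the map $u\mapsto\dot u$ is continuous from $\cU$ to $C(I;L^2(\Omega))$. Hence \eqref{dataconv} gives $\limsup_{\eps\to0}\Delta_\eps\le C\gamma^2$. In \eqref{stab} we let first $\eps\to0$ and then $\gamma\to0$. As $p>2$, this proves all claims of the theorem except the one on $\ol\mu_\eps$. For $\alpha>1$, it also shows that
\begin{equation}\label{deps}
d_\eps\coloneqq|\nabla(\ol u_\eps-u)|+|\nabla(\ul u_\eps-u)|+\eps^{-1}\big(|\ol\theta-\theta_c|\wedge1+|\ul\theta-\theta_c|\wedge1\big)\to0\qquad\text{in }L^2(I\times\Omega).
\end{equation}
Here we used that $\ol u_\eps$ and $\ul u_\eps$ differ from $\hat u_\eps$ by at most $C\tau$ in $L^2(I;V)$.

\emph{Step 3 (Heat sources):} Let now $\delta=\eps^\alpha$. Fix any $\psi\in C^2(I\times\ol\Omega)$, put $\Lambda=2\|\psi\|_\infty$, and let $Z$ and $g$ be as in Lemma \ref{lem:resc}. We claim that
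\begin{equation}\label{source}
\sup_{k>0}\|g-h^{(\alpha)}\|_1\to0 .
\end{equation}
For $\alpha=1$ this follows from Steps 1--2 and
\begin{equation}\label{source1}
|g-\theta_c\B:\nabla\dot u|\le C\eps|\nabla v_\eps|^2+2\omega_\eps|\nabla v_\eps|+C|\nabla(v_\eps-\dot u)| .
\end{equation}
For $\alpha>1$ we have $P_0=\Pin_0$. We apply \eqref{exp2} to both terms of $Z$, and use \eqref{between} and $\eps^{-1}n_\eps\le2|\nabla u|+d_\eps$. This gives
\begin{equation}\label{source2}
|\eps^{-1}Z-\G\nabla u|\le Cd_\eps+C_*\big(\eps^{\alpha-1}+(1+|\nabla u|)\,\omega_\eps\big).
\end{equation}
The right-hand side does not depend on $k$, and it tends to zero in $L^2$ by \eqref{deps} and dominated convergence. Moreover, $\nabla v_\eps\to\nabla\dot u$ and $\A\nabla v_\eps\to\CD e(\dot u)$ in $L^2$. Since
\begin{equation}\label{source3}
g=\eps^{2-\alpha}\big(\A\nabla v_\eps+\eps^{-1}Z\big):\nabla v_\eps ,
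\end{equation}
we obtain \eqref{source} both for $\alpha<2$ and for $\alpha=2$.

\emph{Step 4 (Temperatures):} Let $\gamma>0$. Choose $h'\in L^2(I\times\Omega)$ with $\|h'-h^{(\alpha)}\|_1\le\gamma$, and let $\mu'\in\cW$ solve the heat equation in \eqref{limit} with source $h'$ and initial value $\mu_0$. Choose $\psi\in C^2(I\times\ol\Omega)$ with $\|\psi-\mu'\|_{\cW}\le\gamma$. By \eqref{L1dep} and $r,s<2$, we have $\|\psi-\mu\|_X\le C\gamma$.

We apply \eqref{resc} with $\delta=\eps^\alpha$, so that $m=\ol\mu_\eps-\ol\psi$, and insert the equation for $\mu'$. Using $|b|\le k$ and $\Theta_k(m_0)\le k|m_0|$, we get
\[
\esssup_I\int_\Omega\Theta_k(m)+\|\nabla b\|_2^2\le C\eta_\eps\big(k+\|b\|_{L^2(I;H^1(\Omega))}\big)\qquad\text{for all }k>0,
\]
where
\[
\eta_\eps\coloneqq\gamma+\|\mu_0^\eps-\mu_0\|+\|\mu_\flat^\eps-\mu_\flat\|_{L^2(I\times\Gamma)}+\eps^{-\alpha}\sigma_T+\sup_{k>0}\|g-h^{(\alpha)}\|_1+C_*(\tau+\|\omega_\eps\|_2).
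\]
Since $b^2\le2\Theta_k(m)$, the norm of $b$ can be absorbed by Young's inequality, which leaves $C(\eta_\eps k+\eta_\eps^2)$ on the right. Lemma \ref{lem:BG} gives
\begin{equation}\label{final}
\|\ol\mu_\eps-\psi\|_X\le\|m\|_X+C_*\tau\le C\eta_\eps+C_*\tau .
\end{equation}
By Steps 1--3 and $\alpha\le2$, we have $\eta_\eps\to\gamma$. Thus $\limsup_{\eps\to0}\|\ol\mu_\eps-\mu\|_X\le C\gamma$, and $\gamma$ was arbitrary.
\end{proof}

\begin{remark}[Weak thermal expansion]
In \cite{BFKM}, the limit at $\theta_c>0$ is coupled also for $\alpha>1$. Limits of this type arise here as follows. Let $\Wc$ depend on $\eps$ in such a way that (C.1)--(C.3) and \eqref{exp0}--\eqref{exp2} hold uniformly, where only $P_0$, $\Pin_0$, and $\B=\B_\eps$ vary with $\eps$. Suppose that $\alpha>1$ and $\eps^{1-\alpha}\B_\eps\to\hat\B$. In Step 2, the residual $r_2$ still tends to zero. In \eqref{source2}, $Z$ is replaced by $Z-\theta_c\B_\eps$. Hence Theorem \ref{thm:lin} holds with the additional source $\theta_c\hat\B:e(\dot u)$ in $h^{(\alpha)}$.
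\end{remark}

\subsection{Proof of Theorem \ref{thm:rate}}

\begin{proof}[\unskip\nopunct]
We repeat the previous proof with $\gamma=0$, and we now let $C$ depend on $(u,\mu)$. By (L.4) and \eqref{apriori}, $\|\omega_\eps\|_2\le C\eps$.

In Step 2 we take $(z,\psi)=(u,\mu^{(\alpha)})$. Then $\Delta_\eps\le C\eps^{p-2}$ if $\alpha=1$, and $\Delta_\eps\le C(\eps^{p-2}+\eps^{2\alpha-2})$ if $\alpha>1$. So the left-hand side of \eqref{stab} is at most $C(\tau+\eps^\beta)^2$. This proves the estimate for $\hat u_\eps$. It also gives $\eps^{-\alpha}\sigma_T\le C(\tau+\eps^\beta)^2$, and $\|d_\eps\|_2\le C(\tau+\eps^\beta)$ if $\alpha>1$. As $\nabla u$ and $\nabla\dot u$ are bounded, \eqref{source1}--\eqref{source3} imply $\sup_k\|g-h^{(\alpha)}\|_1\le C(\tau+\eps^\beta)$. In Step 4 we take $h'=h^{(\alpha)}$ and $\psi=\mu$. Then \eqref{final} is the estimate for $\ol\mu_\eps$.

For the optimality, let $\alpha=1$, $\tau=\kappa=0$, and $\mu_0=0$. Take $\Wc=\theta-\theta\log\theta$, so that $\Win=\theta$ and $P=0$. Choose the mechanical data such that $u(t,x)=t^2z_0(x)$ with $0\neq z_0\in C_c^\infty(\Omega;\R^d)$. Then $\mu=0$. By \eqref{heaten} and the convergence of $v_\eps$, for small $\eps$ and a.e.\ $t>T/2$ we have
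\[
\int_\Omega\ol\mu_\eps(t)\ge\eps\int_0^t\!\!\int_\Omega\A\nabla v_\eps:\nabla v_\eps\ge c\eps .\qedhere
\]
\end{proof}

\section{A weak solution that is not admissible}\label{sec:counter}

{\sc Jin, Maz'ya \& Van Schaftingen} \cite{JMV}, building on an example of {\sc Serrin} \cite{Se}, found a continuous elliptic coefficient $A$ for which $\diver(A\nabla\phi)=0$ has a solution in $W^{1,1}\setminus H^1$. Their solution is unbounded from above and below, so it cannot serve as a temperature. We obtain a bounded one by iterating their ansatz in the manner of convex integration; see \cite{AFS} for such constructions with measurable coefficients. In this section, $B_\gamma$ is the ball of radius $\gamma$ about the origin, $L^1$ stands for $L^1(\R^d)$, and $C$ depends only on $d$.

\begin{lemma}[Building block]\label{lem:block}
For $\eta,\gamma\in(0,\frac12)$ there are $w\in C_c^\infty(B_1)$, $E\in C_c(B_\gamma;\R^{d\times d}_{\rm sym})$, and a divergence-free field $J\in L^1(\R^d;\R^d)$ vanishing outside $B_1$, such that
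\[
|E|\le C\eta,\qquad\|\nabla w\|_{L^1}\le C(\eta^{-1}+|\log\gamma|),\qquad\|(\Id+E)\nabla w+e_1\ind_{B_1}-J\|_{L^1}\le C\gamma .
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,0]$, $0\le\chi'\le1$, and $\chi'=1$ on $[1,\infty)$. Let $G(t)\coloneqq\exp(-\eta\chi(t-|\log\gamma|))$. With $G$ and its derivatives evaluated at $-\log|x|$, put
\[
w_0(x)\coloneqq G\,\frac{x_1}{|x|^d},\qquad E_0(x)\coloneqq\frac{dG'+G''}{(d-1)G}\Big(\Id-\frac{x\otimes x}{|x|^2}\Big).
\]
Then $|E_0|\le C\eta$, $E_0=0$ outside $B_\gamma$, and $w_0\in W^{1,1}(B_1)$ with
\[
\int_{B_1}|\nabla w_0|\le C\int_0^\infty G(t)\di t\le C(\eta^{-1}+|\log\gamma|).
\]
A computation in polar coordinates shows that $\diver((\Id+E_0)\nabla w_0)=0$ away from the origin. This also holds across the origin. Indeed, the normal flux on $\partial B_t$ is odd and of size $O(G(-\log t)\,t^{-d})$. So its integral against a Lipschitz function is $O(G(-\log t))$, which vanishes as $t\to0$. On $\partial B_1$ we have $w_0=x_1$, and the normal flux is $(1-d)x_1$. Therefore
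\[
w_1\coloneqq\tfrac1d(w_0-x_1)\ind_{B_1},\qquad J\coloneqq\tfrac1d\big((\Id+E_0)\nabla w_0+(d-1)e_1\big)\ind_{B_1}
\]
satisfy $w_1\in W_0^{1,1}(B_1)$ and $\diver J=0$ in $\R^d$. Moreover, $(\Id+E_0)\nabla w_1+e_1\ind_{B_1}-J=-\frac1dE_0e_1$, and the $L^1$-norm of this field is at most $C\gamma^d$. To finish, approximate $w_1$ in $W^{1,1}$ by $w\in C_c^\infty(B_1)$, and then multiply $E_0$ by a cutoff function in $C_c(B_\gamma\setminus\{0\};[0,1])$ which equals $1$ outside a set of sufficiently small measure in $B_\gamma$.
\end{proof}

\begin{proposition}[A continuous solution with compact support]\label{prop:patho}
Let $U\subset\R^d$ be an open ball. There are $A\in C(\R^d;\R^{d\times d}_{\rm sym})$ with $|A-\Id|\le\frac12$ and a nonzero $\phi\in C(\R^d)\cap W^{1,1}(\R^d)$ vanishing outside $U$, such that $\diver(A\nabla\phi)=0$ in $\R^d$.
\end{proposition}

\begin{proof}
Let $\eta_0,c_1,\lambda\in(0,\frac12)$ be small constants, to be fixed in this order. We construct continuous symmetric fields $A_n$, functions $\phi_n\in C_c^\infty(U)$, and divergence-free fields $J_n\in L^1$ vanishing outside $U$, such that $\Xi_n\coloneqq A_n\nabla\phi_n-J_n$ satisfies
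\begin{equation}\label{induct}
\|\Xi_n\|_{L^1}\le\lambda4^{-n},\qquad\|\nabla\phi_n\|_{L^1}\le1,\qquad|A_n-\Id|\le\tfrac12 .
\end{equation}
We start with $A_0=\Id$, $J_0=0$, and any $\phi_0\neq0$ with $\|\nabla\phi_0\|_{L^1}\le\lambda$.

\emph{Step 1 (One iteration):} Given step $n$, take $w,E,J$ from Lemma \ref{lem:block} with $\eta=\eta_02^{-n}$ and $\gamma=c_1\lambda4^{-n}$. Choose $\Xi'\in C_c(U;\R^d)$ with $\|\Xi_n-\Xi'\|_{L^1}\le\gamma$. By Vitali's covering theorem, there are finitely many disjoint ellipsoids $O_i=x_i+t_iA_n(x_i)^{1/2}B_1\subset U$, with all $t_i$ as small as we wish, such that
\[
\Big\|\Xi_n-\sum\nolimits_i\Xi'(x_i)\ind_{O_i}\Big\|_{L^1}\le2\gamma .
\]
Choose $Q_i\in SO(d)$ such that $M_i\coloneqq A_n(x_i)^{1/2}Q_i$ satisfies $\Xi'(x_i)=a_iM_ie_1$ with $a_i\ge0$. Then $a_i\le C\sup|\Xi'|$ and $\sum_ia_i|O_i|\le C\lambda4^{-n}$. With $x'\coloneqq(t_iM_i)^{-1}(x-x_i)$, set
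\[
w^i(x)\coloneqq t_ia_iw(x'),\qquad E^i(x)\coloneqq M_iE(x')M_i^T,\qquad J^i(x)\coloneqq a_iM_iJ(x').
\]
These vanish outside $O_i$, and $J^i$ is divergence free. Define $\phi_{n+1}\coloneqq\phi_n+\sum_iw^i$, $A_{n+1}\coloneqq A_n+\sum_iE^i$, and $J_{n+1}\coloneqq J_n+\sum_iJ^i$. Since $\nabla w^i=a_iM_i^{-T}\nabla w(x')$ and $M_iM_i^T=A_n(x_i)$, we have
\begin{multline*}
\Xi_{n+1}=\Big(\Xi_n-\sum_i\Xi'(x_i)\ind_{O_i}\Big)+\sum_ia_iM_i\big[(\Id+E)\nabla w+e_1\ind_{B_1}-J\big](x')\\
+\sum_iE^i\nabla\phi_n+\sum_i\big(A_n-A_n(x_i)\big)\nabla w^i .
\end{multline*}

\emph{Step 2 (Estimates):} The first two terms have $L^1$-norm at most $C\gamma$. Each $E^i$ is supported in a fraction $\gamma^d$ of $O_i$. So the third term has $L^1$-norm at most $C\gamma^d\sum_i|O_i|\sup_{O_i}|\nabla\phi_n|$, which is at most $C\gamma$ for small $t_i$ by \eqref{induct}. By the uniform continuity of $A_n$ on $\ol U$, the fourth term has $L^1$-norm at most $\gamma$ for small $t_i$. Hence $\|\Xi_{n+1}\|_{L^1}\le C\gamma\le\lambda4^{-n-1}$ if $c_1$ is small. For small $t_i$ we also have
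\begin{gather*}
\sup|\phi_{n+1}-\phi_n|\le2^{-n-2}\sup|\phi_0|,\qquad|A_{n+1}-A_n|\le C\eta_02^{-n},\\
\|\nabla(\phi_{n+1}-\phi_n)\|_{L^1}\le C\lambda4^{-n}\big(2^n\eta_0^{-1}+|\log(c_1\lambda4^{-n})|\big).
\end{gather*}
We fix $\eta_0$ so that the second bound sums over $n\ge0$ to at most $\frac12$, and $\lambda$ so that the third one does. Then \eqref{induct} holds at step $n+1$.

\emph{Step 3 (The limit):} By these bounds, $A_n\to A$ uniformly, and $\phi_n\to\phi$ uniformly and in $W^{1,1}$, with $\sup|\phi|\ge\frac12\sup|\phi_0|>0$. As $\Xi_n\to0$, the field $A\nabla\phi$ is the $L^1$-limit of the divergence-free fields $J_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Apply Proposition \ref{prop:patho} to a ball $U\Subset\Omega$, and normalize so that $|\phi|\le1$. Then $\phi\notin H^1(\Omega)$, since otherwise we could test the equation with $\phi$ and conclude $\phi=0$. Take
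\[
\Wel(F)=|F|^2+\tfrac2q(\det F)^{-q},\qquad\Wc(F,\theta)=\theta-\theta\log\theta,\qquad\K(x,\theta)=A(x),\qquad\kappa=0,
\]
together with $H(G)=|G|^p$ and a constant $D$. All assumptions hold, with $\Win=\theta$ and $P=0$. Let $u_0$, $u_1$, $f$, and $\mu_\flat$ vanish, and let $\mu_0=1+\phi$. The time-independent pair
\[
y_\eps=\id,\qquad\theta_\eps=\theta_c+\eps^\alpha(1+\phi)
\]
satisfies \eqref{w:mech}--\eqref{w:energy} with $\sigma=0$. Its rescaled temperature is $1+\phi\notin H^1(\Omega)$ at all times. On the other hand, the solution of \eqref{limit} has $u=0$, hence $h^{(\alpha)}=0$ and $\mu\in L^2(I;H^1(\Omega))$. Therefore $\mu\neq1+\phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFS} {\sc S.~Almi, R.~Badal, M.~Friedrich, S.~Schwarzacher}. \emph{Thermo-elastodynamics of nonlinearly viscous solids}. arXiv:2409.01229.

\bibitem{AL} {\sc H.W.~Alt, S.~Luckhaus}. \emph{Quasilinear elliptic-parabolic differential equations}. Math.\ Z.\ {\bf183} (1983), 311--341.

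\bibitem{AFS} {\sc K.~Astala, D.~Faraco, L.~Sz\'ekelyhidi Jr.} \emph{Convex integration and the $L^p$ theory of elliptic equations}. Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.\ (5) {\bf7} (2008), 1--50.

\bibitem{BFHKM} {\sc R.~Badal, M.~Friedrich, M.~Hor\'ak, M.~Kru\v{z}\'{\i}k, L.~Machill}. \emph{Frame-indifferent discretization in nonlinear thermoviscoelasticity: Analysis and numerical simulations}. arXiv:2604.27923.

\bibitem{BFK} {\sc R.~Badal, M.~Friedrich, M.~Kru\v{z}\'{\i}k}. \emph{Nonlinear and linearized models in thermoviscoelasticity}. Arch.\ Ration.\ Mech.\ Anal.\ {\bf247} (2023), Article 5. Assumptions and numbering are quoted from the preprint arXiv:2203.02375.

\bibitem{BFKM} {\sc R.~Badal, M.~Friedrich, M.~Kru\v{z}\'{\i}k, L.~Machill}. \emph{Positive temperature in nonlinear thermoviscoelasticity and the derivation of linearized models}. J.\ Math.\ Pures Appl.\ {\bf202} (2025), 103751.

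\bibitem{BKK} {\sc B.~Bene\v{s}ov\'a, M.~Kampschulte, M.~Kru\v{z}\'{\i}k}. \emph{On the passage from nonlinear to linearized viscoelastodynamics}. arXiv:2603.02988.

\bibitem{B6} {\sc P.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre, J.L.~V\'azquez}. \emph{An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations}. Ann.\ Scuola Norm.\ Sup.\ Pisa Cl.\ Sci.\ (4) {\bf22} (1995), 241--273.

\bibitem{BG} {\sc L.~Boccardo, T.~Gallou\"et}. \emph{Non-linear elliptic and parabolic equations involving measure data}. J.\ Funct.\ Anal.\ {\bf87} (1989), 149--169.

\bibitem{Br} {\sc H.~Brezis}. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, Amsterdam, 1973.

\bibitem{Da} {\sc C.M.~Dafermos}. \emph{The second law of thermodynamics and stability}. Arch.\ Ration.\ Mech.\ Anal.\ {\bf70} (1979), 167--179.

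\bibitem{DNP} {\sc G.~Dal Maso, M.~Negri, D.~Percivale}. \emph{Linearized elasticity as $\Gamma$-limit of finite elasticity}. Set-Valued Anal.\ {\bf10} (2002), 165--183.

\bibitem{FN} {\sc E.~Feireisl, A.~Novotn\'y}. \emph{Singular limits in thermodynamics of viscous fluids}. Birkh\"auser, Basel, 2009.

\bibitem{FK} {\sc M.~Friedrich, M.~Kru\v{z}\'{\i}k}. \emph{On the passage from nonlinear to linearized viscoelasticity}. SIAM J.\ Math.\ Anal.\ {\bf50} (2018), 4426--4456.

\bibitem{HK} {\sc T.J.~Healey, S.~Kr\"omer}. \emph{Injective weak solutions in second-gradient nonlinear elasticity}. ESAIM Control Optim.\ Calc.\ Var.\ {\bf15} (2009), 863--871.

\bibitem{JMV} {\sc T.~Jin, V.~Maz'ya, J.~Van Schaftingen}. \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients}. C.\ R.\ Math.\ Acad.\ Sci.\ Paris {\bf347} (2009), 773--778.

\bibitem{MR} {\sc A.~Mielke, T.~Roub\'{\i}\v{c}ek}. \emph{Thermoviscoelasticity in Kelvin--Voigt rheology at large strains}. Arch.\ Ration.\ Mech.\ Anal.\ {\bf238} (2020), 1--45.

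\bibitem{Po} {\sc W.~Pompe}. \emph{Korn's first inequality with variable coefficients and its generalization}. Comment.\ Math.\ Univ.\ Carolin.\ {\bf44} (2003), 57--70.

\bibitem{Pr} {\sc A.~Prignet}. \emph{Existence and uniqueness of ``entropy'' solutions of parabolic problems with $L^1$ data}. Nonlinear Anal.\ {\bf28} (1997), 1943--1954.

\bibitem{Se} {\sc J.~Serrin}. \emph{Pathological solutions of elliptic differential equations}. Ann.\ Scuola Norm.\ Sup.\ Pisa (3) {\bf18} (1964), 385--387.

\bibitem{Si} {\sc J.~Simon}. \emph{Compact sets in the space $L^p(0,T;B)$}. Ann.\ Mat.\ Pura Appl.\ (4) {\bf146} (1987), 65--96.

\end{thebibliography}

\end{document}
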